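\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Hs}{\mathcal H^1}
\newcommand{\Sh}{\widehat\Sigma}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bL}{\mathbf L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the asymptotic stability of the stable solitons of the generalized good Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

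\begin{abstract}
Bae, Cuccagna, Del Santo and Maeda proved that the solitons of the generalized good Boussinesq equation are asymptotically stable for all $1<p<5$ and all speeds $\sqrt{p-1}/2<c<1$. We give a short, self-contained proof. A single virial inequality is closed by Plancherel's theorem in time and a compactness argument, whose only spectral input is the absence of imaginary eigenvalues in the energy space. The proof needs no Jost functions, Evans function, resolvent expansions or dispersive estimates.
\end{abstract}

\section{Introduction}

For $p>1$, let $f(u)=|u|^{p-1}u$ or $f(u)=|u|^p$. We study the generalized good Boussinesq equation $\partial_t^2u-\partial_x^2u+\partial_x^2(\partial_x^2u+f(u))=0$ on the line, in the form
\begin{equation}\label{eq:gB}
\partial_tu_1=\partial_xu_2,\qquad
\partial_tu_2=\partial_x\bigl(-\partial_x^2u_1+u_1-f(u_1)\bigr).
\end{equation}
A solution is a real distributional solution $\bu=(u_1,u_2)^\intercal$ that is continuous in time with values in $\Hs=H^1(\R)\times L^2(\R)$. For $|c|<1$ the system has the solitons $\bQ_c(x-ct-x_0)$, where $\bQ_c=(Q_c,-cQ_c)^\intercal$ and
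\begin{equation}\label{eq:Q}
Q_c(x)=\Bigl(\frac{(p+1)(1-c^2)}2\Bigr)^{\frac1{p-1}}
\sech^{\frac2{p-1}}\Bigl(\frac{p-1}2\sqrt{1-c^2}\,x\Bigr)
\end{equation}
solves $Q_c''-(1-c^2)Q_c+f(Q_c)=0$. Given a speed $c_0$, we write
\[
d(\bu)=\inf_{x_0\in\R}\|\bu-\bQ_{c_0}(\cdot-x_0)\|_{\Hs}.
\]

The following is classical: see Linares \cite{Lin} for the Cauchy problem, and Bona and Sachs \cite{BS} and Maul\'en and Mu\~noz \cite{MaMu} for stability. Since the hypotheses on $f$ vary in these references, Appendix \ref{app} recalls the proof.

\begin{theorem}[Orbital stability]\label{thm:orb}
Let $1<p<5$ and $\sqrt{p-1}/2<c_0<1$. There is $C>0$ such that, if $\delta>0$ is small and $d(\bu_0)<\delta$, then \eqref{eq:gB} has a unique solution $\bu\in C([0,\infty),\Hs)$ with $\bu(0)=\bu_0$, and
\begin{equation}\label{eq:OS}
\sup_{t\ge0}d(\bu(t))\le C\delta .
\end{equation}
\end{theorem}

We give a new proof of the main theorem of Bae, Cuccagna, Del Santo and Maeda \cite{BCDM}.

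\begin{theorem}\label{thm:main}
Let $1<p<5$, $\sqrt{p-1}/2<c_0<1$, $a>0$ and $\epsilon>0$. There is $\delta>0$ with the following property. If $d(\bu_0)<\delta$, then there are $c\in C^1([0,\infty),(c_0-\epsilon,c_0+\epsilon))$, $D\in C^1([0,\infty),\R)$ and $c_+\in(0,1)$ such that the solution with datum $\bu_0$ satisfies
\begin{align}
&\bu(t)=\bQ_{c(t)}(\cdot-D(t))+\bv(t,\cdot-D(t)),\label{eq:dec}\\
&\int_0^\infty\|e^{-a|x|}\bv(t)\|_{\Hs}^2\,dt<\epsilon,\label{eq:int}\\
&\lim_{t\to\infty}\|e^{-a\langle x\rangle}v_1(t)\|_{L^2}=0,\label{eq:lim}\\
&\lim_{t\to\infty}c(t)=c_+ .\label{eq:cplus}
\end{align}
\end{theorem}

\begin{remark}
Apart from \eqref{eq:OS}, the proof uses only $p>1$, $0<c_0<1$ and $4c_0^2\ne p-1$. Under these three conditions, \eqref{eq:dec}--\eqref{eq:cplus} therefore hold for every global solution with $\sup_{t\ge0}d(\bu(t))$ small enough, even when the soliton is unstable.
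\end{remark}

Asymptotic stability was first proved by Maul\'en and Mu\~noz \cite{MaMu}, for $2\le p<5$ and speeds above a threshold $c_+(p)$, by combining three virial estimates. The full range was reached in \cite{BCDM}, where virial inequalities are closed by Kato smoothing estimates for the linearized flow. Most of that paper is devoted to these linear estimates. They require Jost functions, an Evans function, expansions at zero energy, the exclusion of resonances, and separate arguments at low, intermediate and high energy. For the generalized BBM equation, Cuccagna, Del Santo and Maeda \cite{CDM} have since obtained smoothing estimates without Jost solutions, by resolvent bounds and a Fredholm argument. For gray solitons of the Gross--Pitaevskii equation, Holmer and Malik \cite{HM} close the first virial inequality with a second, regularized one.

Our observation is that much less than Kato smoothing is needed. Let $X$ be the $L^2_t\Hs$ norm of $\sech(x/A)\bv$, with $A$ large, and let $Y$ be a space-time $L^2$ norm of $v_1$ localized near the soliton. The virial inequality says that $X^2\le C_0(Y^2+A\delta^2)$, with $C_0$ independent of $A$. So it suffices to show that $Y^2\le\eta X^2+C\delta^2$ for one small $\eta$. Now $\sech(x/A)\bv$ solves the linearized equation up to an error that is small compared with $X$. After a Fourier transform in time, the required bound reduces to a stationary inequality, Lemma \ref{lem:compact}, which we prove by contradiction. Because the term $\eta X^2$ is allowed, the contradicting sequence is bounded in $\Hs$, and its limit is an eigenfunction in $\Hs$. Resonances and thresholds never have to be examined. Lemma \ref{lem:compact} takes the place of Sections 7, 8 and 10--13 of \cite{BCDM}.

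The other ingredients have known origins, and we prove each of them in the form we need. The large-scale virial inequality follows Kowalczyk, Martel and Mu\~noz \cite{KMM}. The plan of closing it with a linear estimate for a cut-off of $\bv$ comes from \cite{BCDM} and the earlier papers of that series. The dual identity with weight $-Q'/Q$ is due to Martel \cite{Mar}, see also \cite{MM}, and its use to exclude eigenvalues for \eqref{eq:gB} is due to \cite[Proposition 3.2]{BCDM}. The quadratic bound on $\dot c$ from the momentum constraint is used in \cite{MaMu}. Removing a compact error term in the absence of eigenvalues is a familiar step in linear theory; see Mourre \cite{Mou} and, in combination with the Fourier transform in time, Marzuola, Metcalfe and Tataru \cite{MMT}.

\section{Notation}

\begin{enumerate}
\item Dots and primes denote $\partial_t$ and $\partial_x$, except in $f'$ and $q'$. We set $\langle x\rangle=\sqrt{1+x^2}$ and $\sigma_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, and $F(u)=\int_0^uf$. The $L^2$ pairing $\ip\cdot\cdot$ is bilinear, also on complex functions, and is extended by duality.

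\item We abbreviate $Q=Q_{c_0}$, $\bQ=\bQ_{c_0}$, $\partial_c\bQ=\partial_c\bQ_c|_{c=c_0}$, and we set
\[
\gamma=\sqrt{1-c_0^2},\qquad \alpha=\min\{1,p-1\},\qquad \kappa=\alpha\gamma/4 .
\]
The function $f'$ is $\alpha$-H\"older continuous on bounded sets. By \eqref{eq:Q}, for $c$ near $c_0$ and fixed $j,k\ge0$,
\begin{equation}\label{eq:decay}
|\partial_x^j\partial_c^kQ_c|\lesssim\langle x\rangle^kQ_c,\qquad
Q_c\lesssim Q_c^\alpha\lesssim e^{-3\kappa|x|}.
\end{equation}

\item For $A\ge2/\kappa$ let $\zeta_A(x)=\sech(x/A)$. Then
\begin{equation}\label{eq:zeta}
e^{-\kappa|x|/2}\le e^{-|x|/A}\le\zeta_A\le1,\qquad
1-\zeta_A\le\frac{|x|}A,\qquad
|\zeta_A^{(k)}|\lesssim A^{-k}\zeta_A .
\end{equation}

\item We use the norms
\[
\|\bv\|_{\Sigma_A}^2=\int\zeta_A^2\bigl((v_1')^2+v_1^2+v_2^2\bigr)\,dx,\qquad
\|v_1\|_{\Sh}=\|e^{-\kappa|x|}v_1\|_{L^2}.
\]
By \eqref{eq:zeta}, $\|v_1\|_{\Sh}\le\|\bv\|_{\Sigma_A}$ and $\|\zeta_A\bv\|_{\Hs}\lesssim\|\bv\|_{\Sigma_A}$.

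\item Constants, including those in $\lesssim$, depend only on $p$ and $c_0$ unless a subscript says otherwise. They never depend on $A$, $\delta$ or the length $T$ of a time interval.
\end{enumerate}

\section{Linearization and modulation}

Set
\[
L_c=-\partial_x^2+1-c^2-f'(Q_c),\qquad
\bL_c=\begin{pmatrix}L_c+c^2&c\\c&1\end{pmatrix},
\]
and $L=L_{c_0}$, $\bL=\bL_{c_0}$, $\mathcal L=\partial_x\sigma_1\bL$. Differentiating the equation of $Q_c$ in $x$ and in $c$ gives
\begin{equation}\label{eq:ker}
L_cQ_c'=0,\qquad \bL_c\bQ_c'=0,\qquad \bL_c\partial_c\bQ_c=-\sigma_1\bQ_c .
\end{equation}
Let $q(c)=\frac12\ip{\bQ_c}{\sigma_1\bQ_c}=-c(1-c^2)^{\frac2{p-1}-\frac12}\|Q_0\|_{L^2}^2$. Then
\begin{equation}\label{eq:nondeg}
\begin{aligned}
\ip{\partial_c\bQ_c}{\sigma_1\bQ_c}&=q'(c)=(1-c^2)^{\frac2{p-1}-\frac32}\Bigl(\frac{4c^2}{p-1}-1\Bigr)\|Q_0\|_{L^2}^2,\\
\ip{\bQ_c'}{\sigma_1\bQ_c'}&=-2c\|Q_c'\|_{L^2}^2 .
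\end{aligned}
\end{equation}
Both quantities are nonzero at $c_0$. By parity, $\ip{\bQ_c'}{\sigma_1\bQ_c}=\ip{\partial_c\bQ_c}{\sigma_1\bQ_c'}=0$.

The function $\mu=-Q'/Q=\gamma\tanh(\frac{p-1}2\gamma x)$ is bounded together with its derivatives, and $\mu'>0$.

\begin{lemma}\label{lem:dual}
For every real $\Psi=(\psi_1,\psi_2)^\intercal\in H^1\times H^2$,
\begin{equation}\label{eq:dual}
-2\ip{\bL\sigma_1\Psi'}{\mu\sigma_1\Psi}
=\int\mu'\Bigl[(\psi_1+c_0\psi_2)^2+3(\psi_2'+\mu\psi_2)^2\Bigr]dx .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\Psi\in C_c^\infty$. Put $b=\psi_2$ and $h=\psi_1+c_0\psi_2$. Then $\bL\sigma_1\Psi'=(Lb'+c_0h',h')^\intercal$, so the left side of \eqref{eq:dual} equals
\[
-2\ip{Lb'}{\mu b}-2\int\mu hh'=-2\ip{Lb'}{\mu b}+\int\mu'h^2 .
\]
Write $L=-\partial_x^2+V$. The identity $L(\mu Q)=-LQ'=0$ reads $V\mu-\mu''=\mu^3-3\mu\mu'$. Integrating by parts,
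\begin{align*}
-2\ip{Lb'}{\mu b}&=\int3\mu'(b')^2+(V\mu-\mu'')'b^2\\
&=\int3\mu'(b')^2+3\mu^2\mu'b^2+6\mu\mu'bb'=3\int\mu'(b'+\mu b)^2 .\qedhere
\end{align*}
\end{proof}

The next proposition is all the spectral information we use.

\begin{proposition}\label{prop:spec}
Let $\tau\in\R$ and $\beta\in\C$. If a complex-valued $\by\in\Hs$ satisfies
\[
\im\tau\by=\mathcal L\by+\beta\bQ',\qquad
\ip\by{\sigma_1\bQ}=\ip\by{\sigma_1\bQ'}=0,
\]
then $\by=0$.
\end{proposition}

\begin{proof}
Let $\Psi=\bL\by\in H^{-1}\times L^2$. Since $\sigma_1\Psi'=\im\tau\by-\beta\bQ'\in H^1\times L^2$, we have $\Psi\in H^1\times H^2$. Applying $\bL$ to the equation and using \eqref{eq:ker} gives $\im\tau\Psi=\bL\sigma_1\Psi'$. The number $\ip\Psi{\mu\sigma_1\overline\Psi}$ is real, so
\[
\operatorname{Re}\ip{\bL\sigma_1\Psi'}{\mu\sigma_1\overline\Psi}=0 .
\]
Adding \eqref{eq:dual} for $\operatorname{Re}\Psi$ and for $\operatorname{Im}\Psi$, we find $\psi_2'+\mu\psi_2=0$ and $\psi_1=-c_0\psi_2$. That is, $\Psi=k\sigma_1\bQ$ for some $k\in\C$. By \eqref{eq:nondeg} and \eqref{eq:ker},
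\[
kq'(c_0)=\ip{\bL\by}{\partial_c\bQ}=-\ip\by{\sigma_1\bQ}=0 .
\]
Hence $\bL\by=0$, which means $y_2=-c_0y_1$ and $Ly_1=0$. The Wronskian of $y_1$ and $Q'$ is constant and integrable, so it vanishes, and $\by$ is a multiple of $\bQ'$. The second orthogonality condition and \eqref{eq:nondeg} give $\by=0$.
\end{proof}

\begin{lemma}[Modulation]\label{lem:mod}
There is $r>0$ such that any solution with $d(\bu(t))<r$ on a time interval can be written there as in \eqref{eq:dec}, with $c$ and $D$ of class $C^1$, and
\begin{gather}
\ip\bv{\sigma_1\bQ_c}=\ip\bv{\sigma_1\bQ_c'}=0,\label{eq:orth}\\
\|\bv(t)\|_{\Hs}+|c(t)-c_0|\lesssim d(\bu(t)).\label{eq:modbound}
\end{gather}
\end{lemma}

\begin{proof}
Consider the map
\[
(c,D,\bu)\longmapsto\bigl(\ip{\bu(\cdot+D)-\bQ_c}{\sigma_1\partial_x^j\bQ_c}\bigr)_{j=0,1}.
\]
It is smooth on $(0,1)\times\R\times H^{-2}$, because the translation can be moved onto the test function. It vanishes at $(c_0,0,\bQ)$. There its Jacobian matrix in $(c,D)$ is $\operatorname{diag}(-q'(c_0),-2c_0\|Q'\|_{L^2}^2)$, which is invertible. The implicit function theorem gives a locally unique zero $(c,D)$ that depends smoothly on $\bu\in H^{-2}$ near $\bQ$.

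We translate this construction along the orbit of $\bQ$. Two translates of $\bQ$ are close only if the shifts are close, so for small $r$ the local solutions agree by uniqueness. Their Lipschitz dependence on $\bu$ gives \eqref{eq:modbound}. Finally, $t\mapsto\bu(t)$ is $C^1$ with values in $H^{-2}$ by \eqref{eq:gB}.
\end{proof}

From now until the end of Section \ref{sec:smooth}, $\bu$ is a solution satisfying \eqref{eq:OS} with $\delta$ small. Thus
\begin{equation}\label{eq:small}
\|v_1\|_{L^\infty}+\|\bv\|_{\Hs}+|c-c_0|\lesssim\delta\qquad\text{for all }t\ge0 .
\end{equation}
Put
\[
\beta=\dot D-c,\quad
\mathbf m=\beta\bQ_c'-\dot c\,\partial_c\bQ_c,\quad
g=f(Q_c+v_1)-f(Q_c),\quad
N=g-f'(Q_c)v_1 .
\]
Then $\bv$ is $C^1$ in time with values in $H^{-2}$, and \eqref{eq:gB} becomes
\begin{align}
\dot\bv&=\partial_x\begin{pmatrix}v_2+\dot Dv_1\\-v_1''+v_1+\dot Dv_2-g\end{pmatrix}+\mathbf m\label{eq:v1}\\
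&=\partial_x\bigl(\sigma_1\bL_c\bv+\beta\bv-(0,N)^\intercal\bigr)+\mathbf m .\label{eq:v2}
\end{align}
The nonlinear terms satisfy the pointwise bounds
\begin{equation}\label{eq:nonlin}
|g-f(v_1)|\lesssim Q_c^\alpha|v_1|,\qquad
|N|\lesssim|v_1|^{1+\alpha},\qquad
Q_c|N|\lesssim Q_c^\alpha v_1^2 .
\end{equation}
The first two follow from the H\"older continuity of $f'$, since
\[
g-f(v_1)=\int_0^{v_1}\bigl(f'(Q_c+s)-f'(s)\bigr)ds,\qquad
N=\int_0^{v_1}\bigl(f'(Q_c+s)-f'(Q_c)\bigr)ds .
\]
Where $|v_1|\ge Q_c/2$, the third follows from the second. Where $|v_1|<Q_c/2$, it follows from Taylor's formula, which gives $|N|\lesssim Q_c^{p-2}v_1^2$.

\section{Main estimates}

Theorem \ref{thm:main} follows from three lemmas, proved in Sections \ref{sec:discr}, \ref{sec:virial} and \ref{sec:smooth}. In them $\delta$ is small and $A$ is large, in terms of $p$ and $c_0$ only, and $I=[0,T]$ with $T>0$ arbitrary.

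\begin{lemma}\label{lem:discr}
For all $t\ge0$ we have $|\beta|\lesssim\|v_1\|_{\Sh}$ and $|\dot c|\lesssim\|v_1\|_{\Sh}^2$.
\end{lemma}

\begin{lemma}[Virial inequality]\label{lem:virial}
There is a constant $C_0$ such that
\[
\|\bv\|_{L^2(I,\Sigma_A)}^2\le C_0\Bigl(\|v_1\|_{L^2(I,\Sh)}^2+A\delta^2\Bigr).
\]
\end{lemma}

\begin{lemma}[Weak smoothing inequality]\label{lem:smooth}
For every $\eta>0$ there is $C_\eta$ such that
\[
\|v_1\|_{L^2(I,\Sh)}^2\le
\Bigl(\eta+C_\eta(A^{-1}+\delta^\alpha)^2\Bigr)\|\bv\|_{L^2(I,\Sigma_A)}^2+C_\eta\delta^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta=1/(4C_0)$. Then fix $A\ge1/a$ so large that $C_0C_\eta(A^{-1}+\delta^\alpha)^2\le1/4$ for all small $\delta$. The norms on $I$ are finite by \eqref{eq:small}. We may therefore insert Lemma \ref{lem:smooth} in Lemma \ref{lem:virial}, absorb, and let $T\to\infty$. This gives
\begin{equation}\label{eq:final}
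\int_0^\infty\|\bv(t)\|_{\Sigma_A}^2\,dt\le2C_0(C_\eta+A)\delta^2 .
\end{equation}
By \eqref{eq:zeta}, $\|e^{-a|x|}\bv\|_{\Hs}\lesssim(1+a)\|\bv\|_{\Sigma_A}$. So for small $\delta$ we obtain \eqref{eq:int}, and $|c(t)-c_0|<\epsilon$ by \eqref{eq:small}.

By Lemma \ref{lem:discr} and \eqref{eq:final}, $\dot c\in L^1(0,\infty)$. This proves \eqref{eq:cplus}, and $c_+\in(0,1)$ by \eqref{eq:small}.

Finally, $v_1$ is bounded in $H^1$, and $\dot v_1$ is bounded in $H^{-1}$ by \eqref{eq:v1} and Lemma \ref{lem:discr}. Interpolation gives $\|v_1(t)-v_1(s)\|_{L^2}^2\lesssim|t-s|$. Hence $t\mapsto\|e^{-a\langle x\rangle}v_1(t)\|_{L^2}^2$ is uniformly continuous. It is integrable by \eqref{eq:int}, so it tends to zero. This is \eqref{eq:lim}.
\end{proof}

\section{Proof of Lemma \ref{lem:discr}}\label{sec:discr}

Differentiate the two conditions \eqref{eq:orth} in time, and use \eqref{eq:v2}, \eqref{eq:ker}, \eqref{eq:nondeg} and $\bL_c\bQ_c''=(L_cQ_c'',0)^\intercal$. In the first equation the term $\beta\ip\bv{\sigma_1\bQ_c'}$ vanishes by \eqref{eq:orth}. We get
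\begin{align*}
\dot c\,\bigl(q'(c)-\ip\bv{\sigma_1\partial_c\bQ_c}\bigr)&=\ip N{Q_c'},\\
\beta\bigl(2c\|Q_c'\|_{L^2}^2+\ip\bv{\sigma_1\bQ_c''}\bigr)
&=-\ip{v_1}{L_cQ_c''}+\ip N{Q_c''}+\dot c\,\ip\bv{\sigma_1\partial_c\bQ_c'}.
\end{align*}
By \eqref{eq:small}, the coefficients of $\dot c$ and $\beta$ on the left are bounded away from zero. By \eqref{eq:decay} and \eqref{eq:nonlin},
\[
|\ip N{Q_c'}|+|\ip N{Q_c''}|\lesssim\int Q_c^\alpha v_1^2\lesssim\|v_1\|_{\Sh}^2,\qquad
|\ip{v_1}{L_cQ_c''}|\lesssim\|v_1\|_{\Sh}.
\]
The first equation now gives the bound on $\dot c$, and the second then gives the bound on $\beta$. \qed

\section{The virial inequality: proof of Lemma \ref{lem:virial}}\label{sec:virial}

Let $\varphi(x)=A\tanh(x/A)$. Then $\varphi'=\zeta_A^2$, $|\varphi|\le\min\{A,|x|\}$ and $|\varphi'''|\lesssim A^{-2}\zeta_A^2$. Set $\mathcal I=\int\varphi v_1v_2\,dx$. From \eqref{eq:v1} and integration by parts,
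\begin{equation}\label{eq:vir}
\begin{aligned}
\dot{\mathcal I}={}&-\frac12\int\zeta_A^2\bigl(3(v_1')^2+v_1^2+v_2^2+2\dot Dv_1v_2\bigr)+\frac12\int\varphi'''v_1^2\\
&+\int g\,(\varphi v_1)'+\ip{\mathbf m}{\varphi\sigma_1\bv}.
\end{aligned}
\end{equation}
To justify this, mollify \eqref{eq:v1} in $x$, treating $g$ and $\mathbf m$ as given sources. The remaining terms have coefficients independent of $x$, so the mollified functions satisfy \eqref{eq:vir}. The right side of \eqref{eq:vir} is continuous in $(\bv,g,\mathbf m)\in\Hs\times L^2\times L^2$, so we can pass to the limit in the time-integrated identity.

By Lemma \ref{lem:discr} and \eqref{eq:small}, $|\dot D|\le(1+c_0)/2$. The first line of \eqref{eq:vir} is therefore at most
\[
-\Bigl(\frac{1-c_0}4-CA^{-2}\Bigr)\|\bv\|_{\Sigma_A}^2 .
\]
In the second line write $g=f(v_1)+(g-f(v_1))$. We have
\[
\Bigl|\int f(v_1)(\varphi v_1)'\Bigr|
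=\Bigl|\int\zeta_A^2\bigl(v_1f(v_1)-F(v_1)\bigr)\Bigr|
\lesssim\delta^{p-1}\|\bv\|_{\Sigma_A}^2 .
\]
By \eqref{eq:nonlin}, \eqref{eq:decay}, \eqref{eq:zeta} and $|\varphi|\le|x|$,
\[
\Bigl|\int(g-f(v_1))(\varphi v_1)'\Bigr|
\lesssim\int\langle x\rangle Q_c^\alpha|v_1|\bigl(|v_1|+|v_1'|\bigr)
\lesssim\|v_1\|_{\Sh}\|\bv\|_{\Sigma_A}.
\]
In the same way, using Lemma \ref{lem:discr},
\[
|\ip{\mathbf m}{\varphi\sigma_1\bv}|\lesssim(|\beta|+|\dot c|)\|\bv\|_{\Sigma_A}
\lesssim\|v_1\|_{\Sh}\|\bv\|_{\Sigma_A}.
\]
For $A$ large and $\delta$ small, Young's inequality gives
\[
\dot{\mathcal I}\le-\frac{1-c_0}8\|\bv\|_{\Sigma_A}^2+C\|v_1\|_{\Sh}^2 .
\]
Integrate over $I$ and use $|\mathcal I|\lesssim A\delta^2$. \qed

\section{Bounding $\|v_1\|_{\Sh}$ by compactness: proof of Lemma \ref{lem:smooth}}\label{sec:smooth}

We begin with a stationary inequality that is uniform in the frequency $\tau$.

\begin{lemma}\label{lem:compact}
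For every $\eta>0$ there is $K_\eta$ such that, for all $\tau\in\R$, $\beta\in\C$ and complex-valued $\by\in\Hs$,
\begin{equation}\label{eq:compact}
\|e^{-\kappa|x|/2}y_1\|_{L^2}^2\le\eta\bigl(\|\by\|_{\Hs}^2+|\beta|^2\bigr)+K_\eta\,\mathcal E(\tau,\beta,\by),
\end{equation}
where
\[
\mathcal E(\tau,\beta,\by)=\|\im\tau\by-\mathcal L\by-\beta\bQ'\|_{H^{-2}}^2
+|\ip\by{\sigma_1\bQ}|^2+|\ip\by{\sigma_1\bQ'}|^2 .
\]
\end{lemma}

\begin{proof}
Suppose this fails for some $\eta$. Then there are $(\tau_n,\beta_n,\by_n)$ with
\[
\|e^{-\kappa|x|/2}y_{n,1}\|_{L^2}=1,\qquad
\|\by_n\|_{\Hs}^2+|\beta_n|^2\le\eta^{-1},\qquad
\mathcal E(\tau_n,\beta_n,\by_n)\to0 .
\]
Along a subsequence, $\beta_n\to\beta$ and $\by_n\rightharpoonup\by$ weakly in $\Hs$. Multiplication by $e^{-\kappa|x|/2}$ is compact from $H^1$ to $L^2$, so $\by\ne0$.

The operator $\mathcal L$ is bounded from $\Hs$ to $H^{-2}$, so $\tau_n\by_n$ is bounded in $H^{-2}$. Since $\liminf\|\by_n\|_{H^{-2}}\ge\|\by\|_{H^{-2}}>0$, the sequence $\tau_n$ is bounded, and we may assume $\tau_n\to\tau$. Passing to the weak limit gives $\mathcal E(\tau,\beta,\by)=0$. This contradicts Proposition \ref{prop:spec}.
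\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $\by=\zeta_A\bv$ and $\theta=A^{-1}+\delta^\alpha$.

\emph{Step 1: $\by$ almost solves the linearized equation.} By \eqref{eq:v2},
\[
\dot\bv=\mathcal L\bv+\mathbf R'+\mathbf m,\qquad
\mathbf R=(\dot D-c_0)\bv-\bigl(0,\,N+(f'(Q_c)-f'(Q))v_1\bigr)^\intercal .
\]
Hence
\begin{equation}\label{eq:y}
\dot\by=\mathcal L\by+\beta\bQ'+\mathbf S,\qquad
\mathbf S=[\zeta_A,\mathcal L]\bv+\zeta_A\mathbf R'+\beta(\zeta_A\bQ_c'-\bQ')-\dot c\,\zeta_A\partial_c\bQ_c .
\end{equation}
We claim that
\begin{equation}\label{eq:S}
\|\mathbf S\|_{H^{-2}}+|\ip\by{\sigma_1\bQ}|+|\ip\by{\sigma_1\bQ'}|\lesssim\theta\|\bv\|_{\Sigma_A}.
\end{equation}
The adjoint $\mathcal L^*=-\bL\sigma_1\partial_x$ is a differential operator of order three with bounded coefficients. By \eqref{eq:zeta}, $[\mathcal L^*,\zeta_A]$ has order two and coefficients $O(A^{-1}\zeta_A)$. By duality,
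\[
\|[\zeta_A,\mathcal L]\bv\|_{H^{-2}}\lesssim A^{-1}\|\zeta_A\bv\|_{L^2}.
\]
Next, $|\mathbf R|\lesssim\delta^\alpha|\bv|$ pointwise, by \eqref{eq:small}, \eqref{eq:nonlin} and Lemma \ref{lem:discr}. Therefore
\[
\|\zeta_A\mathbf R'\|_{H^{-2}}=\|(\zeta_A\mathbf R)'-\zeta_A'\mathbf R\|_{H^{-2}}\lesssim\delta^\alpha\|\zeta_A\bv\|_{L^2}.
\]
By \eqref{eq:decay}, \eqref{eq:zeta} and \eqref{eq:small}, for $j=0,1$,
\begin{equation}\label{eq:prof}
|\zeta_A\partial_x^j\bQ_c-\partial_x^j\bQ|+|\zeta_A\partial_x^j\bQ-\partial_x^j\bQ_c|\lesssim\theta e^{-2\kappa|x|}.
\end{equation}
Together with $|\beta|\lesssim\|\bv\|_{\Sigma_A}$ and $|\dot c|\lesssim\delta\|\bv\|_{\Sigma_A}$, which follow from Lemma \ref{lem:discr}, this bounds the last two terms of $\mathbf S$. Finally, \eqref{eq:orth} gives
\[
\ip\by{\sigma_1\partial_x^j\bQ}=\ip\bv{\sigma_1(\zeta_A\partial_x^j\bQ-\partial_x^j\bQ_c)},\qquad j=0,1,
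\]
which is $O(\theta\|\bv\|_{\Sigma_A})$ by \eqref{eq:prof}. This proves \eqref{eq:S}.

\emph{Step 2: Fourier transform in time.} Let $\chi(t)=\max\{0,\min\{1,t,T-t\}\}$. This function is supported in $I$ and satisfies $|\dot\chi|\le1$. On $I$ it equals $1$ outside a set of measure at most $2$. Extended by zero, $\chi\by$ is continuous with values in $\Hs$ and Lipschitz with values in $H^{-2}$. Let a hat denote the Fourier transform in $t$. By \eqref{eq:y}, for every $\tau\in\R$,
\[
\im\tau\,\widehat{\chi\by}(\tau)-\mathcal L\,\widehat{\chi\by}(\tau)-\widehat{\chi\beta}(\tau)\,\bQ'
=\widehat{\chi\mathbf S}(\tau)+\widehat{\dot\chi\by}(\tau).
\]
Apply \eqref{eq:compact} to $(\tau,\widehat{\chi\beta}(\tau),\widehat{\chi\by}(\tau))$ and integrate in $\tau$. Plancherel's theorem for Hilbert space valued functions gives
\begin{align*}
\int_I\chi^2\|e^{-\kappa|x|/2}y_1\|_{L^2}^2\,dt\le{}&\eta\int_I\chi^2\bigl(\|\by\|_{\Hs}^2+\beta^2\bigr)dt\\
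&+K_\eta\int_I\Bigl(\|\chi\mathbf S+\dot\chi\by\|_{H^{-2}}^2+\chi^2\sum_{j=0,1}\ip\by{\sigma_1\partial_x^j\bQ}^2\Bigr)dt .
\end{align*}
We have $\|v_1\|_{\Sh}\le\|e^{-\kappa|x|/2}y_1\|_{L^2}$ by \eqref{eq:zeta}, and $\|\by\|_{\Hs}+|\beta|\lesssim\|\bv\|_{\Sigma_A}$. By \eqref{eq:small}, both $\int_I(1-\chi^2)\|v_1\|_{\Sh}^2\,dt$ and $\int_I\|\dot\chi\by\|_{H^{-2}}^2\,dt$ are $O(\delta^2)$. Using \eqref{eq:S}, we conclude that
\[
\|v_1\|_{L^2(I,\Sh)}^2\le C\bigl(\eta+K_\eta\theta^2\bigr)\|\bv\|_{L^2(I,\Sigma_A)}^2+C(1+K_\eta)\delta^2 .
\]
Replacing $\eta$ by $\eta/C$ proves the lemma.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:orb}}\label{app}

The arguments here are standard; compare \cite[Appendix A]{BCDM} for the Cauchy problem and \cite{GSS,BS} for stability. We use Proposition \ref{prop:spec} and Lemma \ref{lem:mod}, which do not depend on Theorem \ref{thm:orb}.

\emph{The Cauchy problem.} For $f=0$, system \eqref{eq:gB} generates a group that is unitary on $\Hs$ and on $\mathcal H^0=L^2\times H^{-1}$. The group also preserves $M(\bu)=\int u_1u_2$. The map $\bu\mapsto(0,-\partial_xf(u_1))^\intercal$ is continuous on $\Hs$. On bounded subsets of $\Hs$ it is bounded in $\Hs$ and Lipschitz for the norm of $\mathcal H^0$.

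Hence, for some $T=T(\|\bu_0\|_{\Hs})>0$, the Duhamel map is a contraction on a closed ball of $L^\infty([0,T],\Hs)$ with the complete metric of $L^\infty([0,T],\mathcal H^0)$. Its fixed point lies in $C([0,T],\Hs)$. The solution is unique by Gronwall's lemma in $\mathcal H^0$, and it continues as long as its $\Hs$ norm stays bounded.

Duhamel's formula gives
\[
\frac d{dt}\frac12\|\bu\|_{\Hs}^2=-\ip{u_2}{\partial_xf(u_1)},\qquad
\frac d{dt}M(\bu)=-\ip{u_1}{\partial_xf(u_1)}=0 .
\]
Since $u_1\in C^0_tH^1\cap C^1_tH^{-1}$, we also have $\frac d{dt}\int F(u_1)=\ip{f(u_1)}{u_2'}$. Thus $M$ and $E(\bu)=\frac12\|\bu\|_{\Hs}^2-\int F(u_1)$ are conserved.

\emph{Coercivity.} We have $\ip{\bL\bz}\bz=\ip{Lz_1}{z_1}+\|z_2+c_0z_1\|_{L^2}^2$. Since $Q'$ has exactly one zero, $L$ has exactly one negative eigenvalue by Sturm's theorem. So the form of $\bL$ is not negative definite on any plane.

By \eqref{eq:ker} and \eqref{eq:nondeg}, $\ip{\bL\partial_c\bQ}{\partial_c\bQ}=-q'(c_0)<0$, and $\ip{\bL\partial_c\bQ}\bz=0$ whenever $\bz\perp\sigma_1\bQ$. Hence the form is nonnegative on $\{\sigma_1\bQ\}^\perp$. If it vanishes at $\bz$ in this hyperplane, then $\bz$ is a minimizer, so $\bL\bz=k\sigma_1\bQ$ and $\mathcal L\bz=k\bQ'$ for some $k$. If also $\bz\perp\sigma_1\bQ'$, then $\bz=0$ by Proposition \ref{prop:spec}. The form is a compact perturbation of a coercive one, so
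\begin{equation}\label{eq:coer}
\ip{\bL\bz}\bz\gtrsim\|\bz\|_{\Hs}^2\qquad\text{for }\bz\perp\sigma_1\bQ,\ \sigma_1\bQ' .
\end{equation}

\emph{Stability.} While $d=d(\bu(t))<r$, apply Lemma \ref{lem:mod} and put $\bw=\bQ_c+\bv-\bQ$, so that $d\le\|\bw\|_{\Hs}\lesssim d$. By \eqref{eq:orth}, $M(\bu_0)=q(c)+M(\bv)$, and therefore $|c-c_0|\lesssim\delta+d^2$. The functional $E+c_0M$ is conserved and has $\bQ$ as a critical point, with Hessian $\bL$. Taylor's formula gives $\ip{\bL\bw}\bw\le C(\delta^2+d^{2+\alpha})$.

By \eqref{eq:orth}, $\bw$ is within $O(|c-c_0|)$ in $\Hs$ of a vector orthogonal to $\sigma_1\bQ$ and $\sigma_1\bQ'$. So \eqref{eq:coer} yields $d^2\lesssim\delta^2+d^{2+\alpha}$. By continuity in $t$, $d\lesssim\delta$ on the whole interval of existence. That interval is therefore $[0,\infty)$. \qed

\end{document}
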